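\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MThm}{Main Theorem}
\newtheorem{Corint}{Corollary}
\renewcommand{\theCorint}{\Alph{Corint}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ltsr}{ltsr}
\DeclareMathOperator{\rtsr}{rtsr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fp}{F^p_\lambda(\Gamma,X)}
\newcommand{\tr}{\mathsf{T}}

\title[Stable rank of $L^p$ crossed products]{Nilpotent factorization in crossed products and its applications to stable rank of $L^p$ operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~47L10, Secondary~37B05, 43A07, 46H05}
\keywords{Stable rank one, $L^p$ operator crossed products, amenability, comparison.}

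\begin{document}
\begin{abstract}
Let a countably infinite group act freely and minimally on a finite-dimensional compact metrizable space, and let $p\neq 2$.
We show that the reduced $L^p$ operator crossed product has stable rank one if and only if the group is amenable.
For amenable groups we turn Suzuki's method for almost finite groupoids into a factorization theorem in the algebraic crossed product.
For non-amenable groups the obstruction comes from Kashin's Euclidean sections of $\ell^1$.

We obtain three further results.
(i) All reduced $L^p$ crossed products of free minimal $\mathbb{Z}^d$-actions have stable rank one, whatever the dimension of the space.
(ii) So do the $\ell^1$-crossed products of these actions.
(iii) For every non-amenable group $\Gamma$ and every $1\leq p<2$, some finitely supported convolution operator embeds $\ell^p(\Gamma)^{2m}$ isomorphically in $\ell^p(\Gamma)^m$, and $\ell^1(\Gamma)$ has infinite stable rank.
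\end{abstract}
\maketitle

\section{Introduction}
Rieffel \cite{Rie} defined the topological stable rank for all Banach algebras.
A unital Banach algebra has stable rank one when its invertible elements are dense, and in that case its finitely generated projective modules satisfy cancellation.

For C$^\ast$-algebras of minimal dynamical systems, this property has a long history.
Putnam \cite{Put1}, \cite{Put2} proved it for minimal homeomorphisms of the Cantor set and for irrational rotations.
Suzuki \cite{Suz} proved it for minimal almost finite groupoids.
Li and Niu \cite{LN} proved it for free minimal actions with the uniform Rokhlin property and Cuntz comparison of open sets, which include all free minimal $\mathbb{Z}^d$-actions.
Amenability is not necessary for it: stable rank one holds for the reduced C$^\ast$-algebras of non-abelian free groups \cite{DHR} and for many of their crossed products \cite{BGK}.

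Phillips \cite{Phi} introduced the reduced $L^p$ operator crossed products $\Fp$, $1\leq p<\infty$, and began to investigate how much of the C$^\ast$-theory survives in them.
For free minimal actions he established simplicity and described the traces.
We refer to \cite{GR} for recent work on these algebras and on the $\ell^1$-crossed product $\ell^1(\Gamma,C(X))$.
In this paper we address the question of when $\Fp$ has stable rank one.
As far as we know, for $p\neq2$ this has been open even for minimal homeomorphisms of the Cantor set and for irrational rotations.

Our starting point is Suzuki's strategy, which has three steps.
Following R{\o}rdam \cite{Ror}, one first reduces the problem to zero divisors, and moves their annihilators onto a small subset of the unit space.
One then approximates the groupoid by an elementary subgroupoid, and uses comparison to hide the error in that subset.
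What remains is a block diagonal element with a large zero block, and a permutation makes it nilpotent as in \cite{EHT}.
The first step relies on polar decomposition and on functional calculus, neither of which is available for $p\neq 2$.
We replace it by a perturbation in a single orbit representation, followed by a dimension count.
We then carry out the other two steps inside the algebraic crossed product, with elementary matrices in place of unitaries, so that they need no norm estimates and no clopen sets.

\begin{MThm}
Let a countably infinite group $\Gamma$ act on a nonempty compact metrizable space $X$, and let $1\leq p<\infty$.
\begin{enumerate}[\upshape(1)]
\item Suppose that $\Gamma$ is amenable, and that the action is free and minimal and has the uniform Rokhlin property and comparison.
Then $\Fp$ has stable rank one.
\item Suppose that $\Gamma$ is not amenable.
Then $\Fp$ has infinite right stable rank if $p<2$, and infinite left stable rank if $p>2$.
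\end{enumerate}
\end{MThm}

The case $p=2$ of (1) is contained in \cite{LN}.
Statement (2) makes no assumption on the action, and by \cite{DHR} it has no analogue at $p=2$.
A recent theorem of Glasner and Liu \cite{GL} makes the last two hypotheses of (1) automatic on finite-dimensional spaces.
There the answer to our question is complete.

\begin{Corint}\label{Cor:iff}
Let a countably infinite group $\Gamma$ act freely and minimally on a nonempty finite-dimensional compact metrizable space $X$.
Let $1\leq p<\infty$ with $p\neq2$.
Then $\Fp$ has stable rank one if and only if $\Gamma$ is amenable.
\end{Corint}

For $\mathbb{Z}^d$ no restriction on the space is needed, and we can treat the $\ell^1$-norm as well.

\begin{Corint}\label{Cor:Zd}
For every free minimal action of $\mathbb{Z}^d$, $d\geq1$, on a nonempty compact metrizable space $X$, the algebras $\ell^1(\mathbb{Z}^d,C(X))$ and $F^p_\lambda(\mathbb{Z}^d,X)$, $1\leq p<\infty$, have stable rank one.
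\end{Corint}

The proof of part (2) of the Main Theorem also characterizes amenability in terms of the group alone.

\begin{Corint}\label{Cor:group}
Let $\Gamma$ be a countable group and let $1\leq p<2$.
Then $\Gamma$ is non-amenable if and only if, for some $m\geq 1$, an $m\times 2m$ matrix over $\mathbb{C}[\Gamma]$ is bounded below as an operator $\ell^p(\Gamma)^{2m}\to\ell^p(\Gamma)^m$.
In this case $\ell^1(\Gamma)$ has infinite left and right stable rank.
\end{Corint}

Bartholdi and Kielak \cite{Bar} characterized non-amenability by the existence of injective module maps $K[\Gamma]^n\to K[\Gamma]^{n-1}$ over suitable fields $K$.
Corollary \ref{Cor:group} is an analytic counterpart of their theorem.
The range of exponents cannot include $p=2$, where the von Neumann dimension rules out such operators.

\subsection*{Organization of the paper}
Section \ref{Sec:pre} collects definitions and the results that we quote.
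In Section \ref{Sec:nil} we prove the factorization theorem.
Parts (1) and (2) of the Main Theorem are proved in Sections \ref{Sec:ame} and \ref{Sec:non}, and the corollaries in Section \ref{Sec:app}.
Appendix \ref{Sec:l1} treats $\ell^1$-crossed products by groups of local subexponential growth.

\section{Preliminaries}\label{Sec:pre}
Throughout, $\Gamma$ is a countable group with unit $e$, acting on a nonempty compact metrizable space $X$.
Scalars are complex.

\subsection*{Notations}
\begin{itemize}
\item $M(X)$ is the compact set of invariant Borel probability measures on $X$.
\item For finite sets $F,T\subset\Gamma$, we put $T^F:=\{t\in T: Ft\subset T\}$.
A nonempty $T$ is $(F,\epsilon)$-invariant if $|T^F|\geq(1-\epsilon)|T|$.
\item $p'$ is the exponent conjugate to $p$, and $\lambda$ is the left regular representation.
\item Functions on $\Gamma$ are regarded as column vectors, and $\tr$ denotes the transpose.
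\end{itemize}

\subsection{Crossed products}\label{ss:cp}
The algebraic crossed product $\A$ is the $\ast$-algebra of finite sums $a=\sum_g a_gu_g$ with $a_g\in C(X)$, where $u_gfu_g^{-1}=f\circ g^{-1}$ and $u_g^\ast=u_g^{-1}$.
The support of $a$ is the set $\{g:a_g\neq0\}$.
For $x\in X$, the orbit representation $\pi_x$ sends $a$ to the $\Gamma\times\Gamma$ matrix
\[\pi_x(a)(h,k)=a_{hk^{-1}}(hx).\]
Thus $\pi_x(u_g)=\lambda(g)$, and
\begin{equation}\label{eq:equiv}
\pi_{cx}(a)(h,k)=\pi_x(a)(hc,kc)\qquad(c\in\Gamma).
\end{equation}
The algebras $\Fp$ and $\ell^1(\Gamma,C(X))$ are the completions of $\A$ in the respective norms
\[\|a\|_{F^p}:=\sup_{x\in X}\|\pi_x(a)\|_{B(\ell^p(\Gamma))},\qquad \|a\|_{\ell^1}:=\sum_g\|a_g\|_\infty.\]
We have $\|a\|_{F^p}\leq\|a\|_{\ell^1}=\|a^\ast\|_{\ell^1}$.

For $a\in\A$ and an arbitrary subset $Z\subset X$, define
\[a[Z]:=\{gz: z\in Z,\ g\in\Gamma,\ a_g(gz)\neq0\},\]
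and write $a[z]$ for $a[\{z\}]$.
The following facts are immediate.
We have $(ab)[Z]\subset a[b[Z]]$.
We have $a=0$ if and only if $a[X]=\emptyset$.
Finally, $y\in a^\ast[z]$ if and only if $z\in a[y]$.

\subsection{Towers and comparison}\label{ss:towers}
A tower is a pair $(S,V)$ of a finite set $S\subset\Gamma$ and an open set $V\subset X$ such that the sets $sV$, $s\in S$, are pairwise disjoint.
A castle is a finite family of towers $(S_i,V_i)$ such that the sets $S_iV_i$ are pairwise disjoint.
A tower gives a homomorphism
\[\iota\colon M_S(C_c(V))\to\A,\qquad \iota(m):=\sum_{s,t\in S}u_sm_{st}u_t^{-1}.\]
The matrix $\pi_x(\iota(m))$ is block diagonal.
It has the block $m(cx)$ on $Sc$ for each $c\in\Gamma$ with $cx\in V$, and it vanishes elsewhere.

\begin{Def}
Let $\Gamma$ be amenable.
\begin{enumerate}[\upshape(1)]
\item The action has the \emph{uniform Rokhlin property} (cf.~\cite{Niu}) if, for every finite $F\subset\Gamma$ and $\epsilon>0$, there is a castle $(S_i,V_i)_i$ with each $S_i$ being $(F,\epsilon)$-invariant and with $\mu(\bigcup_iS_iV_i)>1-\epsilon$ for all $\mu\in M(X)$.
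\item The action has \emph{comparison} \cite{Ker} if, whenever $C$ is closed, $O$ is open and $\mu(C)<\mu(O)$ for all $\mu\in M(X)$, there are open sets $W_1,\dots,W_l$ covering $C$ and $g_1,\dots,g_l\in\Gamma$ such that the sets $g_iW_i$ are pairwise disjoint subsets of $O$.
\end{enumerate}
\end{Def}
The measure of an open set is lower semicontinuous on $M(X)$, and that of a closed set is upper semicontinuous.
By compactness of $M(X)$, the inequality in (2) therefore persists for some open neighborhood of $C$, so (2) agrees with the definition in \cite{Ker}.
For the same reason, if $\mu(O)>c$ for all $\mu\in M(X)$ and $O$ is an increasing union of open sets, then one of these sets already has measure greater than $c$ for all $\mu\in M(X)$.
We refer to this as \emph{shrinking}.

We use the following tiling theorem \cite[Theorem 4.3]{DHZ}.
If $\Gamma$ is amenable, $F\subset\Gamma$ is finite and $\epsilon>0$, then $\Gamma$ can be partitioned into right translates of finitely many $(F,\epsilon)$-invariant finite sets.

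\subsection{Stable rank}
Let $B$ be a unital Banach algebra.
Its right stable rank $\rtsr(B)$ is the least $k$ such that the right invertible $1\times k$ matrices are dense in $B^k$, or $\infty$ if there is no such $k$.
Its left stable rank is $\ltsr(B):=\rtsr(B^{\mathrm{op}})$.
Each of the two equals one if and only if the invertible elements are dense \cite[Proposition 3.1]{Rie}.
The next lemma is standard (cf.~\cite[Section 6]{Rie}).

\begin{Lem}\label{Lem:rect}
If $\rtsr(B)=k<\infty$ and $n\geq l+k-1$, then the right invertible $l\times n$ matrices over $B$ are dense.
\end{Lem}
\begin{proof}
The case $l=1$ is clear.
Let $l\geq2$, so that $n\geq k+1$, and let $b$ be an $l\times n$ matrix.
After a small perturbation, the entries $2,\dots,k+1$ of its first row form a right invertible row.
Elementary column operations then give $w\in GL_n(B)$ with
$bw=\left(\begin{smallmatrix}1&0\\ \ast&b'\end{smallmatrix}\right)$.
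By induction $b'$ is a limit of right invertible matrices.
Hence so are $bw$ and $b$.
\end{proof}

\section{Nilpotent factorization in the algebraic crossed product}\label{Sec:nil}
In Sections \ref{Sec:nil} and \ref{Sec:ame} we assume the hypotheses of part (1) of the Main Theorem.
A \emph{unit} means an invertible element of $\A$.

We begin with three lemmas.
By minimality, every nonempty open set $U$ admits a finite set $F\subset\Gamma$ such that $Fz\cap U\neq\emptyset$ for all $z\in X$.

\begin{Lem}\label{Lem:count}
For such $U$ and $F$, every finite $T\subset\Gamma$ and every $z\in X$ satisfy
\[|\{t\in T: tz\in U\}|\geq |T^F|/|F|.\]
\end{Lem}
\begin{proof}
For each $t\in T^F$, choose $f_t\in F$ with $f_ttz\in U$.
The map $t\mapsto f_tt$ takes values in $T$ and is at most $|F|$-to-one.
\end{proof}

The next lemma is our substitute for an involution in the topological full group.

\begin{Lem}\label{Lem:swap}
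Let $D$ and $O$ be disjoint open sets, and let $C\subset D$ be closed.
Suppose that $\mu(C)<\mu(O)$ for all $\mu\in M(X)$.
Then there is a unit $r$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item $r[D\cup O]\subset D\cup O$, and $r[z]=\{z\}$ for $z\notin D\cup O$.
\item $r[z]\subset(\{z\}\setminus C)\cup O$ for $z\notin O$.
\end{enumerate}
In particular, $r[C]\subset O$ and $r[X\setminus O]\cap C=\emptyset$.
\end{Lem}
\begin{proof}
Take $W_i$ and $g_i$ from comparison.
We may assume $W_i\subset D$.
Choose real functions $f_i\in C_c(W_i)$ such that $f:=\sum_if_i^2$ equals $1$ on $C$, and put $w:=\sum_iu_{g_i}f_i$.
The sets $g_iW_i$ are disjoint, so $w^\ast w=f$.
Also $w[X]\subset O$ and $w[X\setminus D]=\emptyset$, so $w^2=0$.
Therefore
\[r:=(1+w)(1-w^\ast)(1+w)=(1-f)+w(2-f)-w^\ast-ww^\ast\]
is a unit.
On the right side, the first term is a function which vanishes on $C$ and equals $1$ off $D$.
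The other three terms only move points from $D$ to $O$, from $O$ to $D$, and from $O$ to $O$, respectively.
This gives (1) and (2).
\end{proof}

\begin{Lem}\label{Lem:castle}
Let $F\subset\Gamma$ be a finite symmetric set containing $e$, and let $n\geq2$.
Then there are a castle $(S_i,V_i)_i$, open sets $B_i$ with $\cl(B_i)\subset V_i$, and subsets $T_{i,1},\dots,T_{i,n}$ of $S_i$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item $|T_{i,j}|=t_i\geq n$ does not depend on $j$, and $|T_{i,j}^F|\geq t_i/2$.
\item $FT_{i,1},\dots,FT_{i,n}$ are pairwise disjoint subsets of $S_i$.
\item $R:=X\setminus\bigcup_{i,j}T_{i,j}B_i$ satisfies $\mu(R)<n^{-2}$ for all $\mu\in M(X)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $\epsilon>0$ with $4\epsilon<n^{-2}$ and $8\epsilon|F|\leq1-3\epsilon$.
Tile $\Gamma$ by right translates of finitely many $(F,\epsilon)$-invariant sets, and let $d$ be the largest size of a tile.
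Since $\Gamma$ is infinite, every sufficiently invariant finite set $S$ satisfies $|S|\geq 2n^2$ and $d\leq\epsilon|S|/n$, and the tiles contained in $S$ cover at least $(1-\epsilon)|S|$ points.

Distribute these tiles into $n$ groups whose total sizes differ by at most $d$.
Let $Q_1,\dots,Q_n$ be the unions of the groups.
Then
\[(1-2\epsilon)|S|/n\leq|Q_j|\leq(1+\epsilon)|S|/n,\qquad |Q_j^F|\geq(1-3\epsilon)|S|/n.\]
Choose $T_j\subset Q_j^F$ of size $t:=\lceil(1-3\epsilon)|S|/n\rceil\geq n$.
The sets $FT_j\subset Q_j$ are pairwise disjoint.
Since $T_j\setminus T_j^F\subset F(Q_j\setminus T_j)$, we have
\[|T_j\setminus T_j^F|\leq4\epsilon|F||S|/n\leq t/2.\]

By the uniform Rokhlin property, there is a castle $(S_i,V_i)_i$ of measure greater than $1-\epsilon$ for all $\mu\in M(X)$ such that this construction applies to each $S_i$.
The resulting sets satisfy (1) and (2), and
\[\mu\Big(\bigcup_{i,j}T_{i,j}V_i\Big)\geq(1-3\epsilon)(1-\epsilon)>1-n^{-2}.\]
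Shrinking gives the sets $B_i$.
\end{proof}

We now prove the factorization theorem.
Its pattern is that of the proof of the Main Theorem of \cite{Suz}.
Related arguments with open towers were given for C$^\ast$-algebras in \cite{LN} and \cite{BGK}.

\begin{Thm}\label{Thm:nil}
Let $a\in\A$.
Suppose that there are nonempty open sets $U$ and $U'$ with $a[U]=\emptyset$ and $a[X]\cap U'=\emptyset$.
Then there are units $v$ and $w$ such that $vaw$ is nilpotent.
\end{Thm}
\begin{proof}
Choose a finite symmetric set $F\ni e$ which contains the support of $a$ and is such that $Fz$ meets both $U$ and $U'$ for every $z\in X$.
Apply Lemma \ref{Lem:castle} with $n:=16|F|$.
Choose $P_{i,j}\subset T_{i,j}$ of size $q_i:=\lceil2t_i/n\rceil\leq3t_i/n$, and define open sets
\begin{align*}
Z_j&:=\bigcup_iT_{i,j}B_i,& \widehat Z_j&:=\bigcup_iT_{i,j}V_i,\\
Y_j&:=\bigcup_iP_{i,j}B_i,& D_j&:=\bigcup_iP_{i,j}V_i,& Z_j'&:=\bigcup_i(T_{i,j}\setminus P_{i,j})B_i.
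\end{align*}
With $Y:=\bigcup_jY_j$, we have the partition
\[X=R\sqcup Y\sqcup Z_1'\sqcup\dots\sqcup Z_n'.\]
For every $\mu\in M(X)$, we have $\mu(Z_j)=(1-\mu(R))/n>1/(2n)$.

We first move the zero rows and columns of $a$ onto $Y$.
Put $O_j:=U\cap Z_j'$ and $O_j':=U'\cap Z_j'$.
By Lemmas \ref{Lem:count} and \ref{Lem:castle}(1),
\[\mu(U\cap Z_j)=\sum_i\int_{B_i}|\{t\in T_{i,j}:tz\in U\}|\,d\mu(z)\geq\frac8n\mu(Z_j).\]
Since $\mu(Y_j)\leq(3/n)\mu(Z_j)$, we get $\mu(O_j)\geq(5/n)\mu(Z_j)$.
The same holds for $O_j'$.
On the other hand, $\cl(Y_j)\subset D_j\subset Y_j\cup R$, so
\[\mu(\cl(Y_j))<\frac3n\mu(Z_j)+\frac1{n^2}<\frac5n\mu(Z_j).\]
Let $r_j$ and $r_j'$ be the units given by Lemma \ref{Lem:swap} for the triples $(\cl(Y_j),D_j,O_j)$ and $(\cl(Y_j),D_j,O_j')$.
Both send $\widehat Z_j$ into itself and fix every point outside $\widehat Z_j$.
Put
\[b:=r_1'\cdots r_n'\,a\,r_1\cdots r_n.\]
Since $r_j[Y_j]\subset U$, we have $b[Y]=\emptyset$.
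Since $a[X]$ misses $O_j'$ and $r_j'[X\setminus O_j']$ misses $Y_j$, we have $b[X]\cap Y=\emptyset$.
By Lemma \ref{Lem:castle}(2), the set $a[\widehat Z_j]\subset F\widehat Z_j$ misses $\widehat Z_l$ for $l\neq j$.
The same is then true of $b[\widehat Z_j]$.
In summary,
\begin{equation}\label{eq:b}
b[Y]=\emptyset,\qquad b[Z_j']\subset Z_j'\cup R,\qquad b[R]\subset X\setminus Y.
\end{equation}

Next we permute the levels of the castle.
The set $P_i:=\bigcup_jP_{i,j}$ has at least $2t_i$ elements.
Choose $T_{i,0}'\subset P_i$ of size $t_i-q_i$, and put $T_{i,j}':=T_{i,j}\setminus P_{i,j}$ for $1\leq j\leq n$.
These $n+1$ sets are disjoint and of equal size.
Let $\sigma_i$ be a permutation of $S_i$ which maps $T_{i,j}'$ onto $T_{i,j-1}'$, with $j$ taken modulo $n+1$, and fixes all other elements.
Put
\[Z_0':=\bigcup_iT_{i,0}'B_i,\qquad O:=Y\setminus Z_0'=\bigcup_i(P_i\setminus T_{i,0}')B_i.\]
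Choose a path $\gamma_i\colon[0,1]\to GL_{S_i}(\mathbb{C})$ from $1$ to the matrix of $\sigma_i$.
Choose $\varphi_i\in C_c(V_i)$ with values in $[0,1]$ and equal to $1$ on $B_i$.
With $\iota_i$ the homomorphism of the $i$-th tower, put
\[s:=1+\sum_i\iota_i(\gamma_i\circ\varphi_i-1).\]
This is a unit, whose inverse is obtained from the paths $\gamma_i^{-1}$.
For $t\in S_i$, we have $s[tz]=\{\sigma_i(t)z\}$ if $z\in B_i$, and $s[tz]\subset S_iz\subset R$ if $z\in V_i\setminus B_i$.
Points outside the castle are fixed.
Hence
\begin{equation}\label{eq:s}
s[Z_j']\subset Z_{j-1}'\quad(1\leq j\leq n),\qquad s[R]\subset R,\qquad s[X\setminus Y]\subset X\setminus O.
\end{equation}

Finally we absorb the remainder $R$.
We have $\mu(O)\geq\mu(Z_1)>n^{-2}$ for all $\mu\in M(X)$.
By shrinking, there is an open set $O_0$ with $\cl(O_0)\subset O$ and $\mu(O_0)>n^{-2}>\mu(R)$ for all $\mu\in M(X)$.
Let $r_0$ be the unit given by Lemma \ref{Lem:swap} for the triple $(R,X\setminus\cl(O_0),O_0)$, and put $c:=r_0sb$.
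By \eqref{eq:b}, \eqref{eq:s} and Lemma \ref{Lem:swap}(2),
\[c[R]\subset X\setminus R,\qquad c[Z_j']\subset Z_{j-1}'\cup O_0\quad(1\leq j\leq n),\qquad c[Y]=\emptyset.\]
Since $Z_0'\cup O_0\subset Y$, it follows that $c^{n+2}[X]=\emptyset$.
Thus $c^{n+2}=0$.
\end{proof}

\section{Stable rank of $L^p$ crossed products by amenable groups}\label{Sec:ame}
Let $\G\subset\A$ be the closure of the group of units in the $\ell^1$-norm.
It is invariant under the involution and under multiplication by units on either side.
It contains every nilpotent element $c$, because $c+\epsilon$ is a unit for $\epsilon\neq0$.
Hence it contains every element to which Theorem \ref{Thm:nil} applies.

\begin{Def}
An element $a\in\A$ is \emph{singular} if, for some $x\in X$, either $\pi_x(a)$ or $\pi_x(a^\ast)$ annihilates a nonzero finitely supported vector.
\end{Def}

The following lemma plays the role of \cite[Lemma 4.1]{Suz}.

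\begin{Lem}\label{Lem:hole}
Let $a\in\A$, and suppose that $\pi_x(a)\xi=0$ for a nonzero finitely supported vector $\xi$.
Then for every $\epsilon>0$ there are $y\in\A$, a unit $v$, and a nonempty open set $U$ such that $\|ay\|_{\ell^1}<\epsilon$ and $(a(1-y)v)[U]=\emptyset$.
\end{Lem}
\begin{proof}
Let $S$ be the support of $\xi$.
We may assume that $\xi(t)=1$ for some $t\in S$.
Put $b:=\sum_{s\in S}\xi(s)au_s$.
Then $\pi_x(b)\delta_e=\pi_x(a)\xi=0$, which means that $b_g(gx)=0$ for all $g$.
By freeness and continuity, there is a tower $(S,V)$ with $x\in V$ and $\sum_g\sup_{z\in V}|b_g(gz)|<\epsilon$.
Take $\varphi\in C_c(V)$ with values in $[0,1]$ and equal to $1$ on an open neighborhood $W$ of $x$.
Put
\[y:=\iota(\varphi\,\xi\delta_t^\tr),\qquad v:=1+\iota(\varphi\,(\xi-\delta_t)\delta_t^\tr).\]
Since $(v-1)^2=0$, the element $v$ is a unit.
Since $ay=b\varphi u_t^{-1}$, we have $\|ay\|_{\ell^1}<\epsilon$.
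For $z\in W$, we have $\pi_z(v)\delta_t=\xi$ and $\pi_z(y)\xi=\xi$.
Thus $\pi_z((1-y)v)\delta_t=0$, and $U:=tW$ has the required property.
\end{proof}

\begin{Prop}\label{Prop:sing}
Every singular element belongs to $\G$.
\end{Prop}
\begin{proof}
We first show that $\G$ contains every $b\in\A$ with $b[U]=\emptyset$ for some nonempty open set $U$.
Take a finite symmetric set $F$ which contains the support of $b$ and is such that $Fz$ meets $U$ for all $z$.
Fix $x\in X$ and a finite set $T\subset\Gamma$.
The rows of $\pi_x(b)$ indexed by $T^F$ are supported in $T$, and they vanish at every $t$ with $tx\in U$.
By Lemma \ref{Lem:count}, they span a space of dimension at most $|T|-|T^F|/|F|$.
If $T$ is sufficiently invariant, this is less than $|T^F|$, and the rows are linearly dependent.
Hence $\pi_x(b^\ast)$ annihilates a nonzero finitely supported vector.

Let $\epsilon>0$, and let $y',v',U'$ be given by Lemma \ref{Lem:hole} for $b^\ast$.
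The element $c:=v'^\ast(1-y'^\ast)b$ satisfies $c[U]=\emptyset$ and $c[X]\cap U'=\emptyset$.
By Theorem \ref{Thm:nil}, $c\in\G$, and hence $(1-y'^\ast)b\in\G$.
Since $\|y'^\ast b\|_{\ell^1}<\epsilon$ and $\epsilon$ is arbitrary, $b\in\G$.

Now let $a$ be singular.
Replacing $a$ by $a^\ast$ if necessary, we may apply Lemma \ref{Lem:hole} to $a$.
By what we have shown, $a(1-y)v\in\G$, so $a(1-y)\in\G$.
Since $\|ay\|_{\ell^1}$ can be arbitrarily small, $a\in\G$.
\end{proof}

The next lemma transfers a perturbation from one orbit to the crossed product.

\begin{Lem}\label{Lem:trans}
Let $a\in\A$ and $x\in X$.
Let $K$ be a finitely supported $\Gamma\times\Gamma$ matrix such that $\pi_x(a)-K$ or its transpose annihilates a nonzero finitely supported vector.
Then there is $\tilde K\in\A$ such that $a-\tilde K$ is singular and
\[\|\tilde K\|_{F^p}\leq\|K\|_{B(\ell^p(\Gamma))},\qquad \|\tilde K\|_{\ell^1}\leq\sum_g\sup_{hk^{-1}=g}|K(h,k)|.\]
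\end{Lem}
\begin{proof}
Choose a finite set $S$ such that the vector is supported in $S$ and $K$ is supported in $S\times S$.
Take a tower $(S,V)$ with $x\in V$, and take $\varphi\in C_c(V)$ with values in $[0,1]$ and $\varphi(x)=1$.
Put $\tilde K:=\iota(\varphi K)$.
The block description in Section \ref{ss:towers} shows that $a-\tilde K$ is singular, and it gives the first estimate.
The second holds because the functions $\varphi\circ s^{-1}$, $s\in S$, have disjoint supports.
\end{proof}

It remains to deal with elements that are invertible in every orbit representation.
The averaging below is familiar from the theory of band-dominated operators (cf.~\cite{SZ}).

\begin{Lem}\label{Lem:inv}
Let $a\in\A$.
Suppose that each $\pi_x(a)$ has an inverse $B_x$ on $\ell^p(\Gamma)$, and that $M:=\sup_x\|B_x\|<\infty$.
Then there are $b_g\in C(X)$ with $B_x(h,k)=b_{hk^{-1}}(hx)$, and $a$ is invertible in $\Fp$.
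\end{Lem}
\begin{proof}
The map $x\mapsto\pi_x(a)$ is strongly continuous.
Since $B_x-B_z=B_x(\pi_z(a)-\pi_x(a))B_z$, so is $x\mapsto B_x$.
Thus $b_g(z):=B_z(e,g^{-1})$ is continuous, and \eqref{eq:equiv} gives the formula for $B_x$.

For a nonempty finite set $T\subset\Gamma$, put
\[c:=\sum_g\frac{|T\cap gT|}{|T|}\,b_gu_g\in\A.\]
Fix $x$, and let $P_t$ be the coordinate projection onto $Tt$, for $t\in\Gamma$.
Comparing entries gives $\pi_x(c)=|T|^{-1}\sum_tP_tB_xP_t$.
As $\sum_tP_t=|T|$, we obtain
\[\pi_x(ca-1)=\frac1{|T|}\sum_tP_tB_x[P_t,\pi_x(a)].\]
Each point of $\Gamma$ lies in exactly $|T|$ of the sets $Tt$.
By convexity and then Minkowski's inequality, every $\xi\in\ell^p(\Gamma)$ satisfies
\begin{align*}
\|\pi_x(ca-1)\xi\|_p&\leq M\Big(\frac1{|T|}\sum_t\|[P_t,\pi_x(a)]\xi\|_p^p\Big)^{1/p}\\
&\leq M\sum_g\|a_g\|_\infty\Big(\frac{|T\triangle gT|}{|T|}\Big)^{1/p}\|\xi\|_p.
\end{align*}
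For sufficiently invariant $T$, this gives $\|ca-1\|_{F^p}<1$.
Hence $a$ has a left inverse $l$ in $\Fp$.
Necessarily $\pi_x(l)=B_x$ for all $x$, so $al=1$ as well.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
Let $a\in\A$ and $\epsilon>0$.
By Proposition \ref{Prop:sing}, it suffices to show that $a$ is invertible in $\Fp$ or is within $\epsilon$ of a singular element.

Suppose first that the operators $\pi_x(a)$ are not uniformly bounded below on $\ell^p(\Gamma)$.
Then there are $x\in X$ and a finitely supported $\xi$ with $\|\xi\|_p=1$ and $\|\pi_x(a)\xi\|_p<\epsilon$.
Take a finitely supported $\zeta$ with $\|\zeta\|_{p'}=1=\zeta^\tr\xi$.
Lemma \ref{Lem:trans} applies to $K:=\pi_x(a)\xi\zeta^\tr$, which has norm less than $\epsilon$.

Suppose next that some $\pi_x(a)$ does not have dense range.
Then $\pi_x(a)^\tr\eta_0=0$ for a nonzero $\eta_0\in\ell^{p'}(\Gamma)$.
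We claim that there is a finitely supported $\eta$ with $\|\eta\|_{p'}=1$ and $\|\pi_x(a)^\tr\eta\|_{p'}<\epsilon$.
For $p>1$, truncate and normalize $\eta_0$.
For $p=1$, choose $h_0$ with $\eta_0(h_0)\neq0$.
Let $d(h)\in[0,\infty]$ be the word length of $hh_0^{-1}$ with respect to the support of $a$ and its inverse.
For $L>0$, the function $\chi:=\max(1-d/L,0)$ is finitely supported, and
\[\|\chi\eta_0\|_\infty\geq|\eta_0(h_0)|,\qquad\|\pi_x(a)^\tr(\chi\eta_0)\|_\infty\leq\|a\|_{\ell^1}\|\eta_0\|_\infty/L.\]
Taking $L$ large proves the claim.
Now take a finitely supported $\zeta$ with $\|\zeta\|_p=1=\eta^\tr\zeta$.
Lemma \ref{Lem:trans} applies to $K:=\zeta\eta^\tr\pi_x(a)$, which has norm less than $\epsilon$.

In the remaining case, the operators $\pi_x(a)$ have uniformly bounded inverses, and Lemma \ref{Lem:inv} applies.
\end{proof}

\section{Convolution operators on non-amenable groups}\label{Sec:non}
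We use two classical theorems.
By Kesten's theorem \cite{Kes}, if $\Gamma$ is non-amenable, then the operator of some finitely supported simple random walk has norm less than one on $\ell^2(\Gamma)$.
Taking powers, we obtain for every $\rho>0$ a finite family $(s_\omega)_{\omega\in\Omega}$ in $\Gamma$ with
\begin{equation}\label{eq:kesten}
\|\Lambda\|_{B(\ell^2(\Gamma))}\leq\rho,\qquad\text{where }\Lambda:=\frac1{|\Omega|}\sum_{\omega\in\Omega}\lambda(s_\omega).
\end{equation}
For a finite set $I$ and $v\in\mathbb{C}^I$, write $|v|_q:=(|I|^{-1}\sum_i|v_i|^q)^{1/q}$.
Kashin's theorem \cite{Kas}, after complexification, gives an absolute constant $\kappa>0$ with the following property.
Whenever $|I|$ is even, there is a subspace $E\subset\mathbb{C}^I$ of dimension $|I|/2$ such that
\begin{equation}\label{eq:kashin}
|v|_1\geq\kappa|v|_2\qquad(v\in E).
\end{equation}

The construction below is modeled on expander codes.
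Kashin subspaces serve as inner codes in \cite{GLR}, and the idea of decoding at outputs with a single active input appears in \cite{Bar}.

\begin{Thm}\label{Thm:conv}
Let $\Gamma$ be non-amenable and let $1\leq p<2$.
Then, for some $m\geq 1$, there is an $m\times2m$ matrix over $\mathbb{C}[\Gamma]$ which is bounded below as an operator $\ell^p(\Gamma)^{2m}\to\ell^p(\Gamma)^m$.
\end{Thm}
\begin{proof}
Since $p<2$, we can choose $\rho>0$ with
\[4(3\rho^2/2)^{1/p-1/2}\leq\kappa/2.\]
Take $(s_\omega)_{\omega\in\Omega}$ as in \eqref{eq:kesten}.
Put $Y:=\Omega^4$, $m:=|Y|$ and $I:=\{1,2,3,4\}\times Y$.
Let $E\subset\mathbb{C}^I$ be a subspace of dimension $2m$ satisfying \eqref{eq:kashin}.
For $\xi\colon\Gamma\to\mathbb{C}^I$, define $T\xi\colon\Gamma\times Y\to\mathbb{C}$ by
\[(T\xi)(g,y):=\sum_{i=1}^4\xi(s_{y_i}^{-1}g)(i,y).\]
After a choice of basis, the restriction of $T$ to $E$-valued functions is given by an $m\times2m$ matrix over $\mathbb{C}[\Gamma]$.
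We use the norms
\[\|\xi\|^p:=\sum_h|\xi(h)|_p^p,\qquad\|\eta\|^p:=\frac1{4m}\sum_{g,y}|\eta(g,y)|^p,\]
which are equivalent to the usual ones.

Let $\xi\in\ell^p(\Gamma;E)$ and put $r(h):=|\xi(h)|_2$.
By \eqref{eq:kashin},
\begin{equation}\label{eq:equivnorm}
\kappa\|r\|_p\leq\|\xi\|\leq\|r\|_p.
\end{equation}
For each $(g,y)$, choose an index $i(g,y)$ at which $r(s_{y_i}^{-1}g)$ is largest.
For $h\in\Gamma$, put
\[J(h):=\{(i,y)\in I: i\neq i(s_{y_i}h,y)\},\qquad\theta(h):=|J(h)|/|I|.\]
Write $\xi=\xi'+\xi''$, where $\xi''(h)$ is the restriction of $\xi(h)$ to $J(h)$.
Each coordinate $\xi(h)(i,y)$ occurs in exactly one of the sums defining $T\xi$.
In each of these sums, one term comes from $\xi'$ and three come from $\xi''$.
Hence $\|T\xi'\|=\|\xi'\|$ and $\|T\xi''\|\leq3\|\xi''\|$, and therefore
\begin{equation}\label{eq:lower}
\|T\xi\|\geq\|\xi\|-4\|\xi''\|.
\end{equation}

It remains to estimate $\xi''$.
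Put $f:=r^{p/2}\in\ell^2(\Gamma)$.
By the choice of $i(g,y)$ and by \eqref{eq:kesten},
\begin{align*}
\sum_h\theta(h)r(h)^p&=\frac1{4m}\sum_{g,y}\ \sum_{i\neq i(g,y)}f(s_{y_i}^{-1}g)^2\\
&\leq\frac1{4m}\sum_{g,y}\ \sum_{i<j}f(s_{y_i}^{-1}g)f(s_{y_j}^{-1}g)
=\frac32\|\Lambda f\|_2^2\leq\frac32\rho^2\|r\|_p^p.
\end{align*}
H\"older's inequality on $I$ gives $|\xi''(h)|_p^p\leq\theta(h)^{1-p/2}r(h)^p$.
H\"older's inequality on $\Gamma$ then gives
\[\|\xi''\|^p\leq\Big(\sum_h\theta(h)r(h)^p\Big)^{1-p/2}\Big(\sum_hr(h)^p\Big)^{p/2}\leq(3\rho^2/2)^{1-p/2}\|r\|_p^p.\]
So $4\|\xi''\|\leq(\kappa/2)\|r\|_p$.
By \eqref{eq:equivnorm} and \eqref{eq:lower}, we conclude that $\|T\xi\|\geq(\kappa/2)\|\xi\|$.
\end{proof}

\begin{Prop}\label{Prop:inf}
Let $\Gamma$ be non-amenable and let $1\leq p<\infty$.
Let $B$ be a unital Banach algebra with a homomorphism $g\mapsto u_g$ from $\Gamma$ to its invertible group.
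Suppose that $\pi\colon B\to B(\ell^p(\Gamma))$ is a bounded homomorphism with $\pi(u_g)=\lambda(g)$ for all $g$.
Then $\rtsr(B)=\infty$ if $p<2$, and $\ltsr(B)=\infty$ if $p>2$.
\end{Prop}
\begin{proof}
Let $p<2$, and suppose that $k:=\rtsr(B)$ is finite.
Take the direct sum of $k$ copies of the matrix in Theorem \ref{Thm:conv}, and append a zero row.
This gives a $(km+1)\times2km$ matrix $a$ over $B$ such that $\pi(a)$ is bounded below by some $c>0$ and is not surjective.
By Lemma \ref{Lem:rect}, there is a right invertible matrix $b$ over $B$ with $\|\pi(a)-\pi(b)\|<c/2$.
The operator $\pi(b)$ is surjective and is bounded below by $c/2$.
So it is invertible, with $\|\pi(b)^{-1}\|\leq2/c$.
Then $\pi(a)$ is invertible too, which is a contradiction.

For $p>2$, apply the first case to $B^{\mathrm{op}}$, the homomorphism $g\mapsto u_g^{-1}$, and the representation $b\mapsto\pi(b)^\tr$ on $\ell^{p'}(\Gamma)$.
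\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
Apply Proposition \ref{Prop:inf} to $\Fp$ and any orbit representation $\pi_x$.
\end{proof}

\section{Applications of the Main Theorem}\label{Sec:app}
\begin{proof}[Proof of Corollary \ref{Cor:iff}]
For non-amenable $\Gamma$, use part (2) of the Main Theorem.
Let $\Gamma$ be amenable.
Free actions on finite-dimensional compact metrizable spaces have the topological small boundary property \cite[Theorem 3.8]{Sza}.
Glasner and Liu \cite{GL}, building on Kerr and Szab\'o \cite{KS}, proved that free actions of countably infinite amenable groups with this property are almost finite in the sense of \cite{Ker}.
Almost finiteness gives the uniform Rokhlin property directly from the definition, and it gives comparison by \cite[Theorem 9.2]{Ker}.
So part (1) of the Main Theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Zd}]
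Free minimal $\mathbb{Z}^d$-actions have the uniform Rokhlin property \cite{Niu}.
Minimal actions of finitely generated groups of polynomial growth have comparison \cite{Nar}.
Now apply part (1) of the Main Theorem and Theorem \ref{Thm:l1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:group}]
For non-amenable $\Gamma$, the matrix is given by Theorem \ref{Thm:conv}.
Proposition \ref{Prop:inf} with $p=1$ gives $\rtsr(\ell^1(\Gamma))=\infty$, and the involution gives $\ltsr(\ell^1(\Gamma))=\infty$.

Let $\Gamma$ be amenable, and consider an $m\times2m$ matrix whose entries are supported in a finite set $F$.
Choose a finite set $T$ with $|FT|<2|T|$.
The matrix maps $(\mathbb{C}^T)^{2m}$ into $(\mathbb{C}^{FT})^m$, so it is not injective.
\end{proof}

\begin{Rem}
Proposition \ref{Prop:inf} also applies to the norm closure of $\lambda(\mathbb{C}[\Gamma])$ in $B(\ell^p(\Gamma))$.
In particular, the theorem of Dykema, Haagerup and R{\o}rdam \cite{DHR} on non-abelian free groups fails for every $p\neq2$.
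\end{Rem}

\begin{Rem}
Two questions are not settled here.
We do not know whether, for $p\neq2$, the uniform Rokhlin property and comparison can be omitted from part (1) of the Main Theorem when $X$ is infinite-dimensional.
Nor do we know whether Theorem \ref{Thm:l1} holds for amenable groups of exponential growth.
\end{Rem}

\appendix
\section{Stable rank of $\ell^1$-crossed products}\label{Sec:l1}
Proposition \ref{Prop:sing} is a statement about the $\ell^1$-norm.
Under a growth assumption, the reduction to singular elements can be made in that norm too, by means of exponential weights of Combes--Thomas type \cite{CT}.

\begin{Thm}\label{Thm:l1}
In addition to the hypotheses of part {\rm(1)} of the Main Theorem, assume that every finitely generated subgroup of $\Gamma$ has subexponential growth.
Then $\ell^1(\Gamma,C(X))$ has stable rank one.
Consequently, so does every unital Banach algebra which receives a bounded homomorphism from it with dense range.
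\end{Thm}
\begin{proof}
Let $a\in\A$.
Let $|g|\in[0,\infty]$ be the word length with respect to the support of $a$ and its inverse, and let $H$ be the subgroup on which it is finite.
By assumption, $\sum_{g\in H}e^{-\delta|g|}<\infty$ for all $\delta>0$.
We show that $a$ lies in $\G$ or is invertible in $\ell^1(\Gamma,C(X))$.

Suppose first that some $\pi_x(a)$ or $\pi_x(a^\ast)$ annihilates a nonzero bounded vector $\xi$.
Since $\G$ is invariant under the involution, we may assume that $A:=\pi_x(a)$ does so.
By \eqref{eq:equiv} and scaling, we may assume that $\xi(e)=1$.
Since $A$ is block diagonal with respect to the right cosets of $H$, we may also assume that $\xi$ is supported in $H$.
For $\delta>0$, define
\[A'(h,k):=e^{\delta(|k|-|h|)}A(h,k),\qquad\xi'(h):=e^{-\delta|h|}\xi(h)\qquad(h,k\in H),\]
and extend both by zero.
Then $\xi'\in\ell^1(\Gamma)$, the matrix $A'$ is bounded on $\ell^1(\Gamma)$, and $A'\xi'=0$.
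Let $P_N$ be the coordinate projection onto $\{h:|h|\leq N\}$, and put
\[K:=(A-A')P_N+(A'P_N\xi')\delta_e^\tr.\]
This matrix is finitely supported, and $(A-K)P_N\xi'=0$.
Moreover,
\[\sum_g\sup_{hk^{-1}=g}|K(h,k)|\leq(e^\delta-1)\|a\|_{\ell^1}+\|A'P_N\xi'\|_1.\]
The right side is arbitrarily small if we first take $\delta$ small and then $N$ large.
By Lemma \ref{Lem:trans} and Proposition \ref{Prop:sing}, $a\in\G$.

Now suppose that there is no such vector.
We claim that the operators $\pi_x(a)$ and $\pi_x(a^\ast)$ are uniformly bounded below on $\ell^\infty(\Gamma)$.
Otherwise, for $b=a$ or $b=a^\ast$, there are $x_n$ and $\xi_n$ with $\|\xi_n\|_\infty=1$ and $\|\pi_{x_n}(b)\xi_n\|_\infty\to0$.
By \eqref{eq:equiv}, we may assume that $|\xi_n(e)|>1/2$.
Along a subsequence, $x_n$ converges and $\xi_n$ converges pointwise, and the limit contradicts our assumption.

The claim for $a^\ast$ shows, by duality, that each $\pi_x(a)$ is surjective on $\ell^1(\Gamma)$, with a uniform bound on preimages.
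The claim for $a$ shows that it is injective.
Thus Lemma \ref{Lem:inv} applies with $p=1$.
Let $B_x$, $M$ and $b_g$ be as in that lemma, and choose $\delta>0$ with $(e^\delta-1)\|a\|_{\ell^1}\leq1/(2M)$.
Let $W_N$ be multiplication by the function $h\mapsto e^{\delta\min(|h|,N)}$.
On $\ell^1(\Gamma)$, we have
\[\|W_N\pi_x(a)W_N^{-1}-\pi_x(a)\|\leq1/(2M),\]
and hence $\|W_NB_xW_N^{-1}\|\leq2M$.
Evaluating the $(g,e)$ entry and letting $N\to\infty$, we find that $\|b_g\|_\infty\leq2Me^{-\delta|g|}$ for $g\in H$ and $b_g=0$ for $g\notin H$.
So $\sum_gb_gu_g$ belongs to $\ell^1(\Gamma,C(X))$.
It is the inverse of $a$, because the representations $\pi_x$ separate the points of this algebra.

The last assertion holds because a unital homomorphism maps invertible elements to invertible elements, and a homomorphism with dense range is unital.
\end{proof}

\end{document}
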